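\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\EFB}{E_{\mathrm{FB}}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Gaussian Channel with Noisy Feedback: The Ben-Yishai--Shayevitz Exponent without Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a message is sent over an \textit{Additive White Gaussian Noise} (AWGN) channel and that the receiver can answer over a second AWGN channel, each side having its own expected power constraint. Ben-Yishai and Shayevitz obtained an achievable error exponent for this problem from a multi-round modulo-lattice scheme. We give a short proof that their exponent is achievable, for all rates and signal to noise ratios. It uses a random codebook, an uncoded echo, a one-bit flag and at most one retransmission. The analysis consists of comparing the Gaussian measures of two concentric balls. It yields a closed-form exponent, which exceeds theirs whenever theirs improves on the classical no-feedback exponent.
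\end{abstract}

\section{Introduction}

With perfect feedback, the Schalkwijk-Kailath (S-K) scheme \cite{SK} makes the error probability of the AWGN channel doubly exponentially small. Noise on the feedback link destroys this scheme. Ben-Yishai and Shayevitz \cite[Theorem~1]{BS15} showed that a large gain in reliability can nonetheless be retained, by establishing the exponent $\EFB(R)$ recalled in \eqref{eq:EFB} below.

Their proof runs two interlaced block S-K recursions, whose feedback is dithered and reduced modulo a lattice. It needs a coupling argument to restore Gaussianity, and the existence of lattices that are good for quantization and also attain the Poltyrev exponent \cite{ELZ}. The journal version \cite{BS17} follows the same route, and we know of no other proof.

Here these ingredients are replaced by one observation. The receiver accepts a codeword only if it lies in a small ball around its scaled observation. The transmitter estimates that observation from a noisy echo, and resends the message if a larger ball around the estimate contains a wrong codeword. An unnoticed error then requires the Gaussian estimation error to cross the gap between the two radii. This gives the exponent of Theorem~\ref{thm:new}, and the inequalities between means lead from it to $\EFB(R)$ in Theorem~\ref{thm:main}. The only coding theorem we quote is the classical one without feedback, and it serves only for the terms of $\EFB(R)$ in which feedback brings no gain. The theorem in \cite{BS15} is worded as a guarantee for the lattice scheme. We prove the same guarantee in the same model with a different scheme, and do not reanalyze the lattice scheme itself.

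Detection followed by retransmission is an old idea. The receiver does the detecting in \cite{Forney}, and the transmitter in \cite{YI}. The work closest to ours is that of Kim, Lapidoth and Weissman. For passive noisy feedback, they gave a detection and retransmission protocol whose exponent is inversely proportional to the feedback noise variance at every rate below capacity \cite{KLW07}. For two messages and active feedback, they used rare retransmissions at high power \cite{KLW11}, a device that also appears in \cite{MGW} for rate-limited feedback. We take the architecture from these works and claim no improvement over \cite{KLW07}. Our contribution is the two-ball analysis and the derivation of $\EFB(R)$ from it.

\section{Preliminaries}

Rates are in nats (\cite{BS15} uses bits), vectors are in boldface, and $\|\cdot\|$ is the Euclidean norm. We write $C(s)=\frac12\ln(1+s)$.

\subsection{Properties of Balls}
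\label{sec:balls}

We use two consequences of the scaling of volume.
\begin{enumerate}[(i)]
\item Let $\bv c$ be uniform on a ball of radius $r$ in $\mathbb R^n$, and let $\bv v$ be independent of $\bv c$. Then $\Pr(\|\bv c-\bv v\|\le br)\le b^n$ for every $b>0$.
\item For every $D>0$ there are points $\bv s_0=\bv 0,\bv s_1,\dots,\bv s_M$ in $\mathbb R^m$ with mutual distances at least $D$ and norms at most $D(M+1)^{1/m}$. They can be picked one at a time, since $M$ balls of radius $D$ cannot cover a ball of radius $D(M+1)^{1/m}$.
\end{enumerate}

The exponent will come from the following instance of the standard shift argument for Gaussian measures.

\begin{lemma}
\label{lem:shift}
Let $\bv G\sim\mathcal N(\bv 0,\tau^2I_n)$, and let $\bv c$ be a fixed vector with $0<r_1<r_2\le\|\bv c\|$. Then
\[
\Pr(\|\bv G-\bv c\|\le r_1)\le e^{-\frac{(r_2-r_1)^2}{2\tau^2}}\Pr(\|\bv G-\bv c\|\le r_2).
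\]
\end{lemma}

\begin{proof}
Put $\bv d=(r_2-r_1)\bv c/\|\bv c\|$. If $\|\bv x-\bv c\|\le r_1$, then $\langle\bv x,\bv d\rangle\ge(\|\bv c\|-r_1)\|\bv d\|\ge\|\bv d\|^2$, and hence
\[
\|\bv x-\bv d\|^2\le\|\bv x\|^2-\|\bv d\|^2 .
\]
So translation by $-\bv d$, which maps the smaller ball into the larger one, multiplies the density of $\bv G$ at each point of the smaller ball by at least $e^{\|\bv d\|^2/(2\tau^2)}$. Integrating over that ball gives the claim.
\end{proof}

\subsection{Error Exponents}
\label{sec:exponents}

Two classical functions enter the definition of $\EFB$. They play no part in our scheme, and crude upper bounds on them will suffice.

The \textit{Poltyrev exponent} is
\[
E_p(L)=
\begin{cases}
\frac12(L-1-\ln L), & 1\le L\le 2,\\
\frac12\ln(eL/4), & 2<L\le 4,\\
L/8, & L>4.
\end{cases}
\]
Each of the three branches satisfies
\begin{equation}
\label{eq:Ep}
1+2E_p(L)\le L .
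\end{equation}

The \textit{Shannon-Gallager exponent} $E_r(s,R)$, at signal to noise ratio $s$, is defined as follows \cite[Sec.~7.4]{Gallager}. Up to the rate $R_{ex}$ given by $e^{2R_{ex}}=\frac12+\frac12\sqrt{1+s^2/4}$, it is the expurgated exponent $\frac s4(1-\sqrt{1-e^{-2R}})$. Above $R_{ex}$ it is $\max_{0\le\rho\le1}\{E_0(s,\rho)-\rho R\}$, where
\begin{multline*}
E_0(s,\rho)=\tfrac12\max_{0\le u<1}\Big\{(1+\rho)u+\ln(1-u)\\
+\rho\ln\Big(1-u+\frac{s}{1+\rho}\Big)\Big\}.
\end{multline*}
This expression comprises the random coding and sphere packing branches. We use three standard facts about $E_r$. It is achievable without feedback. It is nondecreasing in $s$ and nonincreasing in $R$. It vanishes for $R\ge C(s)$, that is, $E_0(s,\rho)\le\rho\,C(s)$.

We claim that
\begin{equation}
\label{eq:Er}
1+2E_r(s,R)\le(1+s)e^{-2R},\qquad 0\le R\le C(s).
\end{equation}
Above $R_{ex}$ we have $E_r(s,R)\le C(s)-R$, and \eqref{eq:Er} follows from $1+x\le e^x$. Up to $R_{ex}$ we have $1\le(1+\frac s4)e^{-2R}$ and $2E_r(s,R)\le\frac s2e^{-2R}$, and we add these inequalities.

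\section{Setup}

The model is that of \cite{BS15}, with both channels scaled to unit noise variance. Terminal A holds a message $W$, uniform on $\{1,\dots,M\}$, which Terminal B must decode at time $N$. At time $i$, the feedforward and feedback links deliver
\[
Y_i=X_i+Z_i,\qquad \wt Y_i=\wt X_i+\wt Z_i
\]
to B and to A respectively. The noise samples are i.i.d.\ $\mathcal N(0,1)$ and independent of $W$. The input $X_i$ is a function of $(W,\wt Y_1,\dots,\wt Y_{i-1})$, and $\wt X_i$ is a function of $(Y_1,\dots,Y_i)$. Common randomness is allowed. The power constraints are
\begin{equation}
\label{eq:power}
\sum_{i=1}^N\mathbb E X_i^2\le NS,\qquad \sum_{i=1}^N\mathbb E\wt X_i^2\le N\wt S ,
\end{equation}
so $S>0$ and $\wt S>0$ are the two signal to noise ratios. Put $\Delta=\wt S/S$ and $C=C(S)$. An exponent $E$ is \textit{achievable} at rate $R$ if there are schemes with $M\ge e^{NR}$ whose error probability satisfies $p_e\le e^{-NE+o(N)}$.

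The exponent of \cite{BS15} is
\begin{equation}
\label{eq:EFB}
\EFB(R)=\sup_{K\in\mathbb N,\,L\ge1}\frac{\min\{E_r(Sg^{K-1},KR),E_p(L)\}}{2K},
\end{equation}
where
\[
g=g(L)=1+S\,\frac{1-L/\wt S}{1+L/\Delta}=\frac{1+S}{1+L/\Delta}.
\]

\section{Description of the Scheme}

Write $N=n+1+m$, and set
\[
\alpha=\frac{S}{1+S},\qquad \gamma=\sqrt{\frac{\wt S}{1+S}} .
\]
The lengths $n,m$, two radii $r_1<r_2$ and an amplitude $D$ are chosen in the next section. The terminals share codewords $\bv c_1,\dots,\bv c_M$, drawn independently and uniformly from the ball of radius $\sqrt{nS}$ about the origin of $\mathbb R^n$. They also fix points $\bv s_0=\bv 0,\dots,\bv s_M\in\mathbb R^m$ as in property (ii). The codebook, and the decoding ball used below, are those of Shannon's geometric proof of the capacity formula \cite{Shannon}.

\begin{enumerate}[(A)]
\item Transmission and echo ($n$ channel uses):
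\begin{itemize}
\item \textbf{Terminal A} sends $\bv X=\bv c_W$.
\item \textbf{Terminal B} receives $\bv Y=\bv X+\bv Z$, returns $\gamma\bv Y$ symbol by symbol, and forms $\bv U=\alpha\bv Y$. Its tentative decision is the index of the codeword nearest to $\bv U$.
\item \textbf{Terminal A} computes $\wt{\bv Y}-\gamma\bv X=\gamma\bv Z+\wt{\bv Z}$ and estimates $\bv U$ by
\[
\bv V=\alpha(\bv X+\wh{\bv Z}),\quad \wh{\bv Z}=\frac{\gamma(\gamma\bv Z+\wt{\bv Z})}{1+\gamma^2}.
\]
\end{itemize}
\item Flag (one channel use):
\begin{itemize}
\item \textbf{Terminal B} raises a flag, by sending $D$, if no codeword is within distance $r_1$ of $\bv U$. Otherwise it sends $0$.
\item \textbf{Terminal A} reads the flag with threshold $D/2$.
\end{itemize}
\item Retransmission ($m$ channel uses):
\begin{itemize}
\item \textbf{Terminal A} retransmits, by sending $\bv s_W$, if it read a raised flag or if some $\bv c_w$ with $w\ne W$ is within distance $r_2$ of $\bv V$. Otherwise it sends $\bv s_0=\bv 0$.
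\item \textbf{Terminal B} finds the point $\bv s_j$ nearest to its last $m$ observations. It outputs $j$ if $j\ne0$, and its tentative decision if $j=0$.
\end{itemize}
\end{enumerate}
All channel inputs not specified above are zero.

\section{Error Analysis and Parameter Setting}

\subsection{Parameters}

The vectors $\bv Z-\wh{\bv Z}$ and $\gamma\bv Z+\wt{\bv Z}$ are jointly Gaussian and uncorrelated, and they depend only on the noise. Hence $\bv U-\bv V=\alpha(\bv Z-\wh{\bv Z})$ is independent of $(W,\bv c_1,\dots,\bv c_M,\bv V)$. Its law is $\mathcal N(\bv 0,\tau^2I_n)$, with
\[
\tau^2=\frac{\alpha^2}{1+\gamma^2}=\frac{S^2}{(1+S)(1+S+\wt S)}.
\]
For $0\le R<C$ define
\begin{align}
E^*(R)&=\frac{S(e^{-R}-e^{-C})^2}{2\tau^2}\nonumber\\
&=\frac12\Big(1+\Delta+\frac1S\Big)\big(e^{C-R}-1\big)^2,\label{eq:Estar}
\end{align}
and fix $0<E<E^*(R)$. By continuity, there are $\lambda\in(0,1)$ and $a,b$ such that
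\[
e^{-C}<a<b<e^{-R/\lambda},\qquad \frac{\lambda S(b-a)^2}{2\tau^2}\ge E .
\]
We take $M=\lfloor2e^{NR}\rfloor$, $n=\lceil\lambda N\rceil$, and
\[
r_1=a\sqrt{nS},\quad r_2=b\sqrt{nS},\quad D^2=8N(R+E).
\]
With these choices,
\begin{equation}
\label{eq:choices}
\frac{(r_2-r_1)^2}{2\tau^2}\ge NE,\qquad \lim_{N\to\infty}Mb^n=0 .
\end{equation}

\subsection{Error Probability}

Let $\cE_1$ be the event that A misreads the flag or B misidentifies the point sent in step (C). Two signals at distance at least $D$ are confused with probability at most $e^{-D^2/8}$, so
\[
\Pr(\cE_1)\le(M+1)e^{-D^2/8}\le3e^{-NE}.
\]
Let $\cE_2$ be the event that some $w\ne W$ satisfies
\begin{equation}
\label{eq:miss}
\|\bv c_w-\bv U\|\le r_1\quad\text{and}\quad\|\bv c_w-\bv V\|>r_2 .
\end{equation}

Suppose that B errs and $\cE_1$ does not occur. Then A did not retransmit, and the tentative decision $w$ is wrong. Since A did not retransmit, the flag was down, which gives the first condition in \eqref{eq:miss}, and the test around $\bv V$ found nothing, which gives the second. Thus $p_e\le\Pr(\cE_1)+\Pr(\cE_2)$.

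Fix the message and an index $w\ne W$, and condition on the codebook and $\bv V$. Whenever $\|\bv c_w-\bv V\|>r_2$, Lemma~\ref{lem:shift} applies with $\bv G=\bv U-\bv V$ and $\bv c=\bv c_w-\bv V$. Averaging and using \eqref{eq:choices}, we find that \eqref{eq:miss} has probability at most
\[
e^{-NE}\Pr(\|\bv c_w-\bv U\|\le r_2)\le e^{-NE}b^n .
\]
The last step is property (i), as $\bv c_w$ is independent of $\bv U$. Summing over $w$ gives
\[
p_e\le(3+Mb^n)e^{-NE}=(3+o(1))e^{-NE}.
\]

\subsection{Power}

Step (A) uses expected energy at most $nS$ at Terminal A, and at most $\gamma^2n(1+S)=n\wt S$ at Terminal B. Each terminal is left with a budget that grows linearly in $N$. A raised flag costs $D^2=O(N)$. A retransmission costs at most $D^2(M+1)^{2/m}$, which is also $O(N)$ because $m/N\to1-\lambda>0$. So \eqref{eq:power} holds for large $N$ once we show that both events have vanishing probability.

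The flag is raised only if $\|\bv U-\bv X\|>r_1$. We have $\bv U-\bv X=\alpha\bv Z-(1-\alpha)\bv X$ and $\|\bv X\|^2\le nS$. By Chebyshev's inequality, $\|\bv Z\|^2/n\to1$ and $\langle\bv X,\bv Z\rangle/n\to0$ in probability. Up to a term that vanishes in probability, $\|\bv U-\bv X\|^2/n$ is therefore at most
\[
\alpha^2+(1-\alpha)^2S=Se^{-2C}<Sa^2=r_1^2/n .
\]
Hence $\Pr(\text{flag})\to0$. Each wrong codeword is independent of $\bv V$, so property (i) gives
\[
\Pr(\text{retransmission})\le\Pr(\text{flag})+e^{-D^2/8}+Mb^n\to0 .
\]
We have proved the following.

\begin{theorem}
\label{thm:new}
For $0\le R<C$, every exponent smaller than $E^*(R)$ is achievable at rate $R$.
\end{theorem}

\begin{remark}
Common randomness can be dispensed with. By Markov's inequality, some codebook has both $p_e$ and $\Pr(\textnormal{flag})+\Pr(\textnormal{retransmission})$ at most three times their averages, and the energy bounds for step (A) hold for every codebook.
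\end{remark}

\subsection{Comparison of the Exponents}

Fix $R\ge0$ and a pair $(K,L)$ in \eqref{eq:EFB}, and write the corresponding term as $\mu/(2K)$. If $K=1$ or $g\le1$, the monotonicity of $E_r$ gives
\begin{equation}
\label{eq:trivial}
\frac{\mu}{2K}\le\frac12E_r(S,R).
\end{equation}

Now let $K\ge2$, $g>1$ and $\mu>0$. Put
\[
y=1+2\mu,\qquad z=1+y/\Delta,\qquad\delta=C-R .
\]
By \eqref{eq:Ep} we have $y\le L$, so $g\le(1+S)/z$. Since $\mu>0$, the rate $KR$ is below $C(Sg^{K-1})$, and \eqref{eq:Er} yields
\begin{align*}
y&\le(1+Sg^{K-1})e^{-2KR}\\
&\le(1+S)g^{K-1}e^{-2KR}\le e^{2K\delta}/z^{K-1}.
\end{align*}
In other words, $e^{2\delta}$ is at least the geometric mean of the $K$ numbers $y,z,\dots,z$. These all exceed $1$, so $\delta>0$. The geometric mean is at least the minimum, which gives
\begin{equation}
\label{eq:min}
e^{2\delta}\ge\min\{y,z\}\ge\frac{\Delta+y}{\Delta+1}.
\end{equation}
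It is also at least the harmonic mean, so $Ke^{-2\delta}\le\frac1y+\frac{K-1}{z}$. Therefore
\begin{align}
K(1-e^{-2\delta})&\ge\frac{y-1}{y}+\frac{(K-1)y}{\Delta+y}\nonumber\\
&\ge2\sqrt{\frac{(K-1)(y-1)}{\Delta+y}} .\label{eq:harm}
\end{align}
Multiply \eqref{eq:min} by the square of \eqref{eq:harm}, and use $e^{\delta}(1-e^{-2\delta})=2\sinh\delta$. The result is
\[
K^2\sinh^2\delta\ge\frac{2(K-1)\mu}{1+\Delta}\ge\frac{K\mu}{1+\Delta}.
\]
As $0<\sinh\delta<e^\delta-1$, comparison with \eqref{eq:Estar} shows that
\begin{equation}
\label{eq:compare}
\frac{\mu}{2K}\le\frac{1+\Delta}{2}\sinh^2(C-R)<E^*(R).
\end{equation}

\begin{theorem}[Ben-Yishai and Shayevitz \cite{BS15}]
\label{thm:main}
For all $S,\wt S>0$ and $R\ge0$, the exponent $\EFB(R)$ is achievable at rate $R$.
\end{theorem}

\begin{proof}
If $R\ge C$, then the bound \eqref{eq:trivial} is zero, and the second case above cannot occur because it forces $\delta>0$. So $\EFB(R)=0$ and there is nothing to prove. If $R<C$, then \eqref{eq:trivial} and \eqref{eq:compare} give
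\[
\EFB(R)\le\max\Big\{\tfrac12E_r(S,R),\ \tfrac{1+\Delta}{2}\sinh^2(C-R)\Big\}.
\]
The first entry is achievable without feedback. The second is strictly smaller than $E^*(R)$, so it is achievable by Theorem~\ref{thm:new}.
\end{proof}

\section{Discussion}

By \eqref{eq:trivial} and \eqref{eq:compare}, $E^*(R)>\EFB(R)$ whenever $\EFB(R)>\frac12E_r(S,R)$. The difference can be large. The example plotted in \cite{BS15} has $S=20$\,dB and $\Delta=30$\,dB. At $R/C=0$, $0.5$ and $0.9$, that plot gives $\EFB/S\approx3.6$, $0.26$ and $0.007$, whereas \eqref{eq:Estar} gives $E^*/S\approx410$, $24$ and $0.34$. The standing assumption $\Delta>1$ of \cite{BS15} was not needed.

The proof uses the fact that the constraints \eqref{eq:power} are imposed in expectation, as they are in \cite{BS15}. It does not need the exponentially large signals of \cite{KLW11,MGW}, since a flag or a retransmission has energy $O(N)$. The implied constant grows as $\lambda$ approaches $1$, however, and we make no claim under almost-sure power constraints.

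\end{document}
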